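\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\THH}{\mathsf{THH}}

\begin{document}
\title{A short proof of the juggling formula for higher $\THH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The juggling formula of Halliwell, H\"oning, Lindenstrauss, Richter and
Zakharevich expresses higher topological Hochschild homology as a derived smash
product. We deduce it from the cancellation rule for ordinary pushouts, over any
cofibrant ground ring and for any suspension. We also show that our proof and the
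two earlier ones produce equivalent module structures.
\end{abstract}
\maketitle

\section{Introduction}
Many calculations of topological Hochschild homology start with a change of ground
ring. For commutative ring spectra such changes can be studied through the Loday
construction $\cL^R_X(A;C)$, which tensors a commutative $R$-algebra $A$ with a
pointed space $X$ and takes coefficients in a commutative $A$-algebra $C$. The case
$X=S^n$ is topological Hochschild homology of order $n$, written
$\THH^{[n],R}(A;C)$. One drops $C$ from the notation if $C=A$, and $R$ if it is the
sphere spectrum $S$.

For cofibrations of commutative $S$-algebras $S\to A\to B\to C$ and $n\geqslant 1$,
Halliwell, H\"oning, Lindenstrauss, Richter and Zakharevich
\cite[Theorem 3.6]{HHLRZ} prove the \emph{juggling formula}
\begin{equation}\label{eq:main}
\THH^{[n]}(B;C)\simeq
\THH^{[n]}(A;C)\wedge^L_{\THH^{[n-1],A}(C)}\THH^{[n-1],B}(C).
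\end{equation}
They model all four terms by iterated homotopy pushouts and argue by induction on
$n$, interchanging homotopy pushouts at each step. The shortest earlier proof that
we know is due to Bobkova, H\"oning, Lindenstrauss, Poirier, Richter and
Zakharevich \cite[Theorem 3.2]{BHLPRZ}, who also allow other ground rings and
arbitrary suspensions. They evaluate the homotopy colimit of a $3\times3$ diagram
by rows and by columns. To identify the results they use a change-of-rings formula
with coefficients and the description of the Loday construction on a suspension as
a derived smash product (compare \cite{V}).

Our proof needs no induction, no $3\times 3$ diagram and no interchange of homotopy
colimits. For $E=A$ or $B$, let $P(E)$ be the relative Loday construction with $E$
in the interior of an $n$-disc and $C$ on its boundary. Collapsing the boundary
gives
$$\THH^{[n]}(E;C)\cong C\wedge_{\THH^{[n-1]}(C)}P(E).$$
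This is the same base change for $A$ as for $B$, so cancellation gives an
\emph{isomorphism}
$$\THH^{[n]}(B;C)\cong\THH^{[n]}(A;C)\wedge_{P(A)}P(B).$$
As the disc is contractible, $P(E)$ is a model of $\THH^{[n-1],E}(C)$, and we have
arrived at \eqref{eq:main}.

The ingredients are known. The relative Loday construction and its value on a disc
come from \cite[\S2 and Theorem 3.1]{HHLRZ}. The formula for collapsing the boundary
is a point-set form of the ``Brun juggling'' of \cite[Theorem 4.1]{BHLPRZ}, whose
proof already uses the relative construction on a cone; for the circle it goes back
to Brun \cite[Lemma 6.2.3]{B}. In \cite{BHLPRZ} that result and the juggling formula
are proved separately. Our contribution is the observation that the former, in its
strict form, follows from the definitions and implies the latter by cancellation.
We do not assume any result of \cite{HHLRZ} or \cite{BHLPRZ}.

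Section \ref{sec:strict} establishes the isomorphism. In Section \ref{sec:derived}
we check that it has the intended homotopical meaning, in the generality of
\cite{BHLPRZ}, and we recover the other two formulae of \cite[\S3]{HHLRZ}. Section
\ref{sec:compare} is not needed for the proof. There we answer the question, raised
in \cite[Remark 3.4]{BHLPRZ}, whether the two earlier proofs use the same maps to
form the smash product.

We use the commutative $S$-algebras of \cite{EKMM}, with the model structure of
\cite[Chapter VII]{EKMM}. Throughout, $R$ is a cofibrant commutative $S$-algebra and
$\cC_R$ is the model category of commutative $S$-algebras under $R$. Statement
numbers in \cite{HHLRZ,BHLPRZ,Ho} refer to the arXiv versions.

\section{The relative Loday construction and quotients}\label{sec:strict}
The pushout of $U\leftarrow V\to W$ in $\cC_R$ is $U\wedge_VW$. Given a further map
$W\to W'$, the pasting law for pushouts is the cancellation rule
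\begin{equation}\label{eq:cancel}
(U\wedge_VW)\wedge_WW'\cong U\wedge_VW'.
\end{equation}
We write $X\otimes E$ for the tensor in $\cC_R$ of an algebra $E$ with a space $X$.
Thus a map $X\otimes E\to T$ is a continuous family of $R$-algebra maps
$f_x\colon E\to T$, $x\in X$, and the tensor preserves colimits in each variable.
For a pointed CW complex $X$ and a map $E\to C$ in $\cC_R$ the Loday constructions
are
$$\cL^R_X(E)=X\otimes E,\qquad \cL^R_X(E;C)=C\wedge_E(X\otimes E),$$
where $E$ maps to $X\otimes E$ via the basepoint. If $X$ is the realization of a
simplicial set, these are the realizations of the simplicial Loday constructions
\cite[VII, \S3]{EKMM}. For another ground ring $A$ one forms $\cL^A_X$ with the
tensor of $\cC_A$, but the symbol $\otimes$ will always refer to $\cC_R$.

\begin{defn}[{compare \cite[\S2]{HHLRZ}}]
For a pointed CW pair $(Z,X)$ and a map $E\to C$ in $\cC_R$, the \emph{relative
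Loday construction} is
$$\cL^R_{(Z,X)}(E,C)=(X\otimes C)\wedge_{X\otimes E}(Z\otimes E).$$
When $(Z,X)$ and $C$ are fixed we denote it by $P(E)$.
\end{defn}

This is an augmented commutative $C$-algebra. The unit comes from the basepoint of
$X$ and the augmentation from collapsing $Z$ to a point. We can also collapse just
one of the two smash factors.

\begin{lem}\label{lem:collapse}
There are isomorphisms of augmented commutative $C$-algebras, natural in the algebra
$E$ over $C$,
\begin{enumerate}
\item[(a)] $\cL^R_{Z/X}(E;C)\cong C\wedge_{X\otimes C}P(E)$,
\item[(b)] $\cL^E_X(C)\cong(X\otimes C)\wedge_{X\otimes E}E
\cong P(E)\wedge_{Z\otimes E}E$.
\end{enumerate}
\end{lem}

\begin{proof}
As $Z/X$ is the pushout of $*\leftarrow X\to Z$, we have
$(Z/X)\otimes E\cong E\wedge_{X\otimes E}(Z\otimes E)$. Hence both sides of (a)
cancel to $C\wedge_{X\otimes E}(Z\otimes E)$.

A map $(X\otimes C)\wedge_{X\otimes E}E\to T$ consists of a map $u\colon E\to T$ and
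a continuous family of maps $f_x\colon C\to T$ that all restrict to $u$. This is an
$E$-algebra structure on $T$ together with a continuous family of $E$-algebra maps
$C\to T$, that is, a map $\cL^E_X(C)\to T$ in $\cC_R$. The second isomorphism in (b)
is cancellation. All these identifications are natural in $E$ and respect the maps
from and to $C$.
\end{proof}

\begin{prop}\label{prop:strict}
For any maps $A\to B\to C$ in $\cC_R$ and any pointed CW pair $(Z,X)$ there is an
isomorphism of augmented commutative $C$-algebras
$$\cL^R_{Z/X}(B;C)\cong\cL^R_{Z/X}(A;C)\wedge_{P(A)}P(B).$$
\end{prop}

\begin{proof}
The map $P(A)\to P(B)$ is a map under $X\otimes C$, so \eqref{eq:cancel} gives
$$C\wedge_{X\otimes C}P(B)\cong
\bigl(C\wedge_{X\otimes C}P(A)\bigr)\wedge_{P(A)}P(B).$$
Now apply Lemma \ref{lem:collapse}(a) on both sides.
\end{proof}

\begin{ex}
For $(Z,X)=(D^1,S^0)$ the algebra $P(E)$ is the two-sided bar construction
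$\mathrm{Bar}(C,E,C)$ over $R$. Multiplying its two outer factors together yields the
cyclic bar construction, and the proposition reads
$$\THH^R(B;C)\cong\THH^R(A;C)\wedge_{\mathrm{Bar}(C,A,C)}\mathrm{Bar}(C,B,C).$$
\end{ex}

\section{Juggling formulae}\label{sec:derived}
We need three standard facts about the model structure.
\begin{enumerate}
\item[(M1)] The model category $\cC_R$ is topological \cite[VII.4.10]{EKMM}. So for a
CW pair $(Z,X)$ and a cofibration $E\to F$ the map
$$(X\otimes F)\wedge_{X\otimes E}(Z\otimes E)\longrightarrow Z\otimes F$$
is a cofibration, and it is acyclic if $X\to Z$ is a weak equivalence. In particular,
$Z\otimes(-)$ preserves cofibrations and cofibrant objects. For cofibrant $E$ the map
$X\otimes E\to Z\otimes E$ is a cofibration, and $Z\otimes E\to E$ is a weak
equivalence if $Z$ is contractible.
\item[(M2)] In any model category, the pushout along a cofibration of a weak
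equivalence between cofibrant objects is a weak equivalence
\cite[Proposition 13.1.2]{Hi}.
\item[(M3)] If $U\leftarrow V\to W$ is a diagram of cofibrant commutative
$S$-algebras and $V\to W$ is a cofibration, then $U\wedge_VW$ is a homotopy pushout
\cite[Proposition A.2.4.4]{L} and represents $U\wedge^L_VW$
(\cite[VII.6.5, VII.6.7, VII.7.4]{EKMM}; in this form it is \cite[Lemma 2.2]{Ho}).
\end{enumerate}

Formula \eqref{eq:main} is the case $R=S$, $X=S^{n-1}$ of the following theorem. As
in the earlier proofs, $\cL^A_X(C)$ acts on $\cL^R_{\Sigma X}(A;C)$ through a weakly
equivalent model. Ours is $P(A)$.

\begin{thm}\label{thm:juggling}
Let $S\to R\to A\to B\to C$ be cofibrations of commutative $S$-algebras and let $X$ be
a pointed CW complex. Then, as augmented commutative $C$-algebras,
$$\cL^R_{\Sigma X}(B;C)\simeq
\cL^R_{\Sigma X}(A;C)\wedge^L_{\cL^A_X(C)}\cL^B_X(C).$$
\end{thm}

\begin{proof}
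In Proposition \ref{prop:strict} take $Z$ to be the reduced cone on $X$, so that
$Z/X=\Sigma X$. We have to show that $P(A)\to P(B)$ is a model of
$\cL^A_X(C)\to\cL^B_X(C)$ and that the smash product over $P(A)$ is derived.

Let $E$ be $A$ or $B$. The map $Z\otimes E\to P(E)$ is a cobase change of
$X\otimes E\to X\otimes C$. By (M1) it is therefore a cofibration, and $P(E)$ is
cofibrant. By Lemma \ref{lem:collapse}(b), pushing out the weak equivalence
$Z\otimes E\to E$ along this cofibration gives a natural map of augmented
$C$-algebras
\begin{equation}\label{eq:model}
P(E)\longrightarrow\cL^E_X(C),
\end{equation}
which is a weak equivalence by (M2).

The map $P(A)\to P(B)$ is obtained by applying $(X\otimes C)\wedge_{X\otimes B}(-)$ to
the map in (M1) for $A\to B$, so it is a cofibration. Finally,
$\cL^R_{\Sigma X}(A;C)$ is cofibrant, because $C$ is cofibrant and the unit
$C\to\cL^R_{\Sigma X}(A;C)$ is a cobase change of the cofibration
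$A\to\Sigma X\otimes A$. Thus (M3) applies.
\end{proof}

The same arguments give the two other formulae, \cite[Theorems 3.1 and 3.2]{HHLRZ}.

\begin{cor}
Under the assumptions of Theorem \ref{thm:juggling} we have
\begin{enumerate}
\item[(a)] $\cL^R_{(D^n,S^{n-1})}(A,B)\simeq\THH^{[n-1],A}(B)$ as augmented
commutative $B$-algebras, for $n\geqslant1$,
\item[(b)] $\cL^A_X(B)\cong A\wedge_{\cL^R_X(A)}\cL^R_X(B)$,
\item[(c)] $\cL^A_X(B;C)\cong C\wedge_{\cL^R_X(A;C)}\cL^R_X(B;C)$,
\end{enumerate}
and the smash products in {\rm(b)} and {\rm(c)} are derived.
\end{cor}

\begin{proof}
For $E=A$ and $C=B$, the weak equivalence \eqref{eq:model} gives (a) and Lemma
\ref{lem:collapse}(b) gives (b). The smash product in (b) is derived by (M1) and (M3).

A map from either side of (c) to $T$ consists of a map $g\colon C\to T$ and a
continuous family $f_x\colon B\to T$ with $f_*=g|_B$ and $f_x|_A=g|_A$ for all $x$.
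This proves the isomorphism. Our argument that $P(A)\to P(B)$ is a cofibration between
cofibrant objects works for every pointed CW pair. For the pair $(X,*)$ this map is
$\cL^R_X(A;C)\to\cL^R_X(B;C)$, so (M3) applies again.
\end{proof}

\section{An application: comparing the module structures}\label{sec:compare}
A derived smash product depends on the maps along which it is formed, and
\cite[\S3.1]{BHLPRZ} shows that this matters for the juggling formula. We keep the
assumptions of Theorem \ref{thm:juggling} and let $Z$ be the reduced cone on $X$. Our
smash product is formed from the span
\begin{equation}\label{eq:span}
\cL^R_{\Sigma X}(A;C)\xleftarrow{\ q\ }P(A)\longrightarrow P(B),
\end{equation}
where $q$ is given by Lemma \ref{lem:collapse}(a). Call two spans \emph{equivalent} if
they are connected by a zigzag of objectwise weak equivalences. We show that the spans
used in \cite{BHLPRZ} and in \cite{HHLRZ} are both equivalent to \eqref{eq:span}, and
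hence to each other.

\subsection{The span from the $3\times3$ diagram}
The span in the proof of \cite[Theorem 3.2]{BHLPRZ} consists of the homotopy pushouts
of the rows of
$$\xymatrix@R=1.3em{
C & \cL^R_X(A;C)\ar[l]\ar[r] & C\\
X\otimes C\ar[u]\ar@{=}[d] & \cL^R_X(A;C)\ar[l]\ar[r]\ar@{=}[u]\ar[d]
 & C\ar@{=}[u]\ar@{=}[d]\\
X\otimes C & \cL^R_X(B;C)\ar[l]\ar[r] & C.}$$

\begin{prop}
This span is equivalent to \eqref{eq:span}.
\end{prop}

\begin{proof}
Each row has the form $U\leftarrow\cL^R_X(E;C)\to C$ with all objects cofibrant. Factor
its right-hand map, naturally in $E$, as
$$\cL^R_X(E;C)\longrightarrow\cL^R_Z(E;C)\longrightarrow C.$$
The first map is a cobase change of the cofibration $X\otimes E\to Z\otimes E$. The
second is a weak equivalence, since it is left inverse to a cobase change of the acyclic
cofibration $E\to Z\otimes E$. By (M3) the homotopy pushout of the row is therefore
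$U\wedge_{X\otimes E}(Z\otimes E)$, compatibly with the vertical maps. The three rows
give exactly \eqref{eq:span}.
\end{proof}

\subsection{The span from iterated homotopy pushouts}
Let $R=S$ and $(Z,X)=(D^n,S^{n-1})$. For a commutative $S$-algebra $E$ over $C$, let
$H(E)$ be the functorial homotopy pushout of $C\leftarrow E\to C$, viewed as an algebra
over $C$. The functor $H$ preserves weak equivalences. The span in the proof of
\cite[Theorem 3.6]{HHLRZ} is obtained by applying its $n$-fold iterate to
$C\wedge_SA\leftarrow A\to B$:
\begin{equation}\label{eq:oldspan}
H^n(C\wedge_SA)\longleftarrow H^n(A)\longrightarrow H^n(B).
\end{equation}

\begin{prop}
The spans \eqref{eq:oldspan} and \eqref{eq:span} are equivalent.
\end{prop}

\begin{proof}
Write $P_m(E)=\cL_{(D^m,S^{m-1})}(E,C)$, so that $P=P_n$. We first show that
$P_m(E)\simeq H^m(E)$ over $C$, naturally in cofibrant $E$. For $m=1$ this holds because
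$P_1(E)$ is the double mapping cylinder of $C\leftarrow E\to C$.

For the inductive step we cut $(D^{m+1},S^m)$ along $(D^m,S^{m-1})$ into two halves
$(Z_\pm,X_\pm)$, as in the proof of \cite[Theorem 3.1]{HHLRZ}. Put
$Q_\pm=\cL_{(Z_\pm,X_\pm)}(E,C)$. Since tensors preserve pushouts,
$$P_{m+1}(E)\cong Q_+\wedge_{P_m(E)}Q_-.$$
The map $P_m(E)\to Q_\pm$ is a cobase change of $S^{m-1}\otimes C\to X_\pm\otimes C$
followed by a cobase change of $(D^m\cup X_\pm)\otimes E\to Z_\pm\otimes E$, so it is a
cofibration. Its source receives a cofibration from $S^{m-1}\otimes C$ and is thus
cofibrant. As $X_\pm$ and $Z_\pm$ are contractible, the maps from $X_\pm\otimes C$ to
$Q_\pm$ and to $C$ are weak equivalences by (M1), and hence so is $Q_\pm\to C$. By (M3)
we get $P_{m+1}(E)\simeq H(P_m(E))$, naturally and over $C$, which completes the
induction.

It follows that \eqref{eq:oldspan} is equivalent to
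$P(C\wedge_SA)\leftarrow P(A)\to P(B)$. Tensors preserve coproducts and
$P(C)\cong Z\otimes C$, so
$$P(C\wedge_SA)\cong(Z\otimes C)\wedge_{X\otimes C}P(A).$$
The map from $Z\otimes C$ to this algebra is a cobase change of the cofibration
$X\otimes A\to Z\otimes A$. By (M2), collapsing $Z\otimes C$ to $C$ therefore gives a
weak equivalence
$$P(C\wedge_SA)\longrightarrow C\wedge_{X\otimes C}P(A)\cong\cL_{\Sigma X}(A;C),$$
and its restriction to $P(A)$ is $q$.
\end{proof}

\end{document}
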